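\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newenvironment{proof}[1][Proof]{\medskip\noindent{\bf #1.}}{\hfill\rule{.5em}{1em}\bigskip}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}^2}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ddb}{i\partial\bar\partial}

\title{Einstein Metrics on Almost-Complex Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $h$ be an Einstein metric, of scalar curvature $s$, on a compact connected oriented 4-manifold $M$. If $h$ is Hermitian with respect to a complex structure $J$, LeBrun \cite{leb} proved that either $h$ is K\"ahler, or else $(M,J)$ is a blow-up of $\CP_2$ at one, two, or three points. He later showed \cite{leb12} that the only non-K\"ahler examples are the metrics of Page \cite{page} and of Chen, LeBrun, and Weber \cite{clw}. Does this classification really depend on the integrability of $J$?

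By the Goldberg-Sachs theorem (see \cite[Lemma 1]{leb}), integrability has an algebraic consequence: the fundamental form $\omega=h(J\cdot,\cdot)$ is everywhere an eigenvector of the self-dual Weyl curvature $W_+:\wedge^+\to\wedge^+$. This condition makes sense for any orthogonal almost-complex structure, and an Einstein metric which satisfies it is called {\em weakly $*$-Einstein}. We may therefore ask whether the existence of such an eigenform is by itself enough to make $h$ Hermitian, provided of course that $W_+\not\equiv 0$.

The answer is known to be yes under various extra hypotheses. Armstrong \cite{arm} dealt with the case in which $d\omega=0$. Writing $\lambda_1\geq\lambda_2\geq\lambda_3$ for the eigenvalues of $W_+$, Derdzi\'nski \cite{der} dealt with the case in which two of them agree at every point, Wu \cite{wu} with $\lambda_2<0$, and LeBrun \cite{leb21} with $4\lambda_2\leq\lambda_1\neq 0$. The strongest result in this line is due to Catino and Dameno \cite{cd}, who need only that $\lambda_2\leq c\lambda_1$ for some constant $c<1$. All these spectral hypotheses keep the top eigenvalue away from the others.

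We will show that no spectral gap is needed. The eigenvalues may cross, the eigenvalue belonging to $\omega$ may change sign, and $\omega$ need only be continuous and defined up to sign. It may even be undefined on a set whose 2-dimensional Hausdorff measure $\HH$ vanishes.

\begin{main}\label{A}
Let $(M,h)$ be a compact connected oriented Einstein 4-manifold with $W_+\not\equiv 0$. Let $Z$ be a relatively closed subset of $\{W_+\neq 0\}$ with $\HH(Z)=0$, and suppose that $L\subset\wedge^+$ is a continuous field of eigenlines of $W_+$ over $\{W_+\neq 0\}-Z$. Then one of the following holds.
\begin{enumerate}
\item[{\rm (i)}] $s>0$ and, after at worst passing to a double cover, $L$ is spanned by the fundamental form of an integrable complex structure $J$ on $M$. Moreover, $(M,J)$ is a del Pezzo surface, and $h$ is either K\"ahler-Einstein or a constant multiple of the Page or Chen-LeBrun-Weber metric.
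\item[{\rm (ii)}] $s<0$, and $L$ everywhere belongs to the smallest eigenvalue of $W_+$.
\end{enumerate}
\end{main}

For $s\geq 0$ this settles our question completely. In particular, {\em a compact almost-Hermitian, Einstein, weakly $*$-Einstein 4-manifold with $s>0$ is Hermitian}. For either sign of $s$, the theorem also shows that (i) holds as soon as $\lambda_1$ is simple at $\HH$-almost every point where $W_+\neq 0$. This contains the results of \cite{wu,leb21,cd} on compact Einstein manifolds. (Those papers also treat smooth metrics with $\delta W_+=0$, which we do not.)

The condition on $Z$ is sharp, since the theorem fails if $Z$ is allowed to be a finite union of 2-spheres. One would also like to replace (ii) by the assertion that $h$ is locally K\"ahler for the given orientation. However, this is false, even for metrics whose curvature is very nearly that of a K\"ahler-Einstein metric.

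\begin{main}\label{B}
For each $\varepsilon>0$ there is a compact oriented Einstein 4-manifold $(M,h)$ with $s=-4$ such that $(\lambda_1,\lambda_2,\lambda_3)$ is everywhere within $\varepsilon$ of $(\frac13,\frac13,-\frac23)$, and such that the $\lambda_3$-eigenline is spanned by the fundamental form of a smooth almost-complex structure, but no finite cover of $(M,h)$ is Hermitian for an orientation-compatible complex structure.
\end{main}

Thus Wu's criterion $\det W_+>0$ has no analogue for $\det W_+<0$.

The proof of Theorem \ref{A} rests on two divergence identities. The first is a pointwise form of the integral identity of Catino and Dameno, and both follow from Derdzi\'nski's structure equations. The vector fields involved are singular where eigenvalues collide. Our main point is that a collision along a hypersurface always contributes with a favorable sign, so that the identities can only be balanced by surfaces around which the eigenlines wind. This reduces the problem to the classification of \cite{leb,leb12}, which we use as a known result. The concluding section gives the examples. Those of Theorem \ref{B} are Kodaira fibrations with their orientations reversed.

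\section{Einstein Almost-Hermitian Metrics}

Throughout this section, $(M,h)$ is a compact connected oriented Einstein 4-manifold with $W_+\not\equiv 0$. We normalize $W_+$ so that the curvature operator acts on $\wedge^+$ as $W_++\frac{s}{12}$. For a K\"ahler metric, the eigenvalues of $W_+$ are then $\frac s6,-\frac s{12},-\frac s{12}$, and the first of these belongs to the K\"ahler form. We begin with two known results; see \cite[Theorem 2]{der} and \cite[Theorem A]{leb12}.

\begin{lem}[Derdzi\'nski]\label{derd}
If $W_+$ has at most two distinct eigenvalues at each point, then it is nowhere zero, and $g=|W_+|^{2/3}h$ is locally K\"ahler, with K\"ahler form in the simple eigenline of $W_+$.
\end{lem}

\begin{lem}[LeBrun]\label{herm}
An Einstein Hermitian metric on a compact complex surface is either K\"ahler, or else is a constant multiple of the Page metric on $\CP_2\#\overline{\CP}_2$ or of the Chen-LeBrun-Weber metric on $\CP_2\#2\overline{\CP}_2$. In the last two cases, $s>0$ and the surface is del Pezzo.
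\end{lem}

We will also use two facts from dimension theory \cite[Chapters IV, VII]{hw}: a set with $\HH=0$ has topological dimension at most 1, and such a set cannot disconnect a connected 4-manifold.

\begin{prop}\label{degen}
Suppose that $W_+$ has at most two distinct eigenvalues at each point. Then, after at worst passing to a double cover, the simple eigenline is spanned by the fundamental form of a complex structure $J$. Either the simple eigenvalue is positive and $(M,J,h)$ is as in Theorem \ref{A}(i), or it is negative and $h$ is K\"ahler-Einstein with $s<0$. Any $L$ as in Theorem \ref{A} coincides with the simple eigenline.
\end{prop}

\begin{proof}
Pass to a cover on which the simple eigenline is trivial. By Lemma \ref{derd}, $g$ is then K\"ahler, and its scalar curvature $s_g$ has the sign of the simple eigenvalue, which is nowhere zero. Since $g$ and $h$ are conformal, $s$ has this same sign. Lemma \ref{herm} now gives the two alternatives.

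Since $M-Z$ is connected, $L$ is either everywhere equal to the simple eigenline or everywhere orthogonal to it. In the second case, $L$ is a line field in the real plane bundle underlying the canonical bundle $K$, and so trivializes $K^2$ over $M-Z$. Thus $c_1$ lies in the image of $H^2(M,M-Z;\R)$. This group vanishes by Alexander duality, because $\dim Z\leq 1$. But the product of $c_1$ with the K\"ahler class of $g$ is $\frac1{4\pi}\int s_g\,d\mu_g\neq 0$, so this is a contradiction.
\end{proof}

From here through Proposition \ref{branch}, we assume that $W_+$ has three distinct eigenvalues somewhere. Einstein metrics are real-analytic \cite{dk}, so the zero locus $D$ of the discriminant of $W_+$ is a proper analytic subset. Its complement $M^\circ$ is therefore open, dense, and of full measure. Let $N\subset D$ be the zero locus of $W_+$.

Near any point of $M^\circ$, choose eigenforms $\omega_i$ of norm $\sqrt2$, with $W_+\omega_i=\lambda_i\omega_i$, in such a way that the operators $J_i\xi=\star(\xi\wedge\omega_i)$ on 1-forms satisfy $J_1J_2=J_3$. In what follows, $(i,j,k)$ is always a cyclic permutation of $(1,2,3)$. The connection and curvature of $\wedge^+$ are given by
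\begin{equation}\label{str}
\nabla\omega_i=a_k\otimes\omega_j-a_j\otimes\omega_k,\qquad
da_i+a_j\wedge a_k=-\mu_i\omega_i,
\end{equation}
where $\mu_i=\lambda_i+\frac s{12}$. (To check the sign, note that if $\omega_i$ is a K\"ahler form, then $-da_i$ is the Ricci form.) Reversing the signs of two of the $\omega_i$ does not change the 1-forms
$$p_i=J_ia_i,$$
so these are defined on all of $M^\circ$. Having fixed an index $i$, we will write
\begin{equation}\label{not}
x=\lambda_i,\qquad y=\lambda_j-\lambda_k,\qquad \theta=p_j+p_k,\qquad n=p_j-p_k.
\end{equation}

\begin{lem}\label{ident}
On $M^\circ$, the 1-forms
$$X=\lambda_1^{-1/3}(\lambda_2-\lambda_3)(p_2-p_3),\qquad Y=|\lambda_3|^{2/3}(p_1+p_2)$$
satisfy
\begin{align}
\dv X&=2\lambda_1^{-1/3}\Big[(\lambda_2-\lambda_3)^2+\frac{(\lambda_1-\lambda_2)(\lambda_1-\lambda_3)}{3\lambda_1}|p_2-p_3|^2\Big]>0,\label{X}\\
\dv Y&\geq|\lambda_3|^{2/3}\Big(\frac s3+2|\lambda_3|\Big).\label{Y}
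\end{align}
Moreover, for each $i$ we have $d\omega_i=-\theta\wedge\omega_i$, $|n|\leq|\nabla\omega_i|$, and
\begin{equation}\label{dy}
dy=2y\,p_i+\tfrac32x\,n+\tfrac12y\,\theta.
\end{equation}
\end{lem}

\begin{proof}
Any 1-forms $\xi,\xi'$ satisfy
$$\xi\wedge\xi'\wedge\omega_i=\ip{J_i\xi}{\xi'}\,d\mu,\qquad d(\xi\wedge\omega_i)=-\dv(J_i\xi)\,d\mu.$$
Since $a_i=-J_ip_i$, we also have
$$J_ja_k=-J_ip_k,\qquad J_ka_j=J_ip_j,\qquad a_j\wedge a_k\wedge\omega_i=\ip{p_j}{p_k}\,d\mu.$$
By (\ref{str}), $d\omega_i=a_k\wedge\omega_j-a_j\wedge\omega_k$, which therefore equals $-\theta\wedge\omega_i$. Also $|n|\leq|a_j|+|a_k|\leq|\nabla\omega_i|$. Expanding $d(a_i\wedge\omega_i)$ gives
\begin{equation}\label{divp}
\dv p_i=2\mu_i+\ip{p_j}{p_k}-\ip{p_i}{p_j+p_k}.
\end{equation}
The exterior derivative of the second equation in (\ref{str}) is
$$d(\mu_i\omega_i)=\mu_j\,a_k\wedge\omega_j-\mu_k\,a_j\wedge\omega_k.$$
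Applying $\star$ to this yields Derdzi\'nski's formula
\begin{equation}\label{dl}
d\lambda_i=(\lambda_i-\lambda_j)p_k+(\lambda_i-\lambda_k)p_j.
\end{equation}
In the notation (\ref{not}), equations (\ref{divp}) and (\ref{dl}) give (\ref{dy}), together with
\begin{gather*}
dx=\tfrac32x\,\theta+\tfrac12y\,n,\qquad \dv n=2y-2\ip{p_i}{n},\\
\dv\theta=\tfrac s3-2x+\tfrac12(|n|^2-|\theta|^2).
\end{gather*}
Hence $\dv(yn)=2y^2+\frac32x|n|^2+\frac12y\ip{\theta}{n}$. Where $x\neq0$, set $t=y/(3x)$. It then follows that
\begin{align*}
\dv(|x|^{-1/3}yn)&=|x|^{-1/3}\Big[2y^2+\frac{9x^2-y^2}{6x}|n|^2\Big],\\
\dv(|x|^{2/3}\theta)&=|x|^{2/3}\Big[\frac s3-2x+\frac12|\theta+tn|^2+\frac12(1-t^2)|n|^2\Big].
\end{align*}
Now $9x^2-y^2=4(\lambda_i-\lambda_j)(\lambda_i-\lambda_k)$. The first formula with $i=1$ is therefore (\ref{X}). When $i=3$, we have $x<0$ and $t^2<1$, so the second formula implies (\ref{Y}).
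\end{proof}

We want to integrate (\ref{X}) and (\ref{Y}), but the $p_i$ may blow up along $D$. Analyticity provides the following control.

\begin{lem}\label{L1}
There is a constant $C$ such that $\int_{B\cap M^\circ}|p_i|\,d\mu\leq Cr^3$ for every ball $B\subset M$ of radius $r\leq1$. In particular, $p_i\in L^1$.
\end{lem}

\begin{proof}
It suffices to work in a closed analytic coordinate cube $Q$, with an analytic orthonormal trivialization of $\wedge^+$. Let $F:Q\cap M^\circ\to[-1,1]$ be a matrix entry of the orthogonal projection $\Pi_i$ onto the $\lambda_i$-eigenline. Since $\Pi_i$ is a semi-algebraic function of the entries of $W_+$, the graph of $F$ is a bounded semi-analytic set. For such a set, the number of connected components of the fibers of a linear projection is uniformly bounded \cite[Theorem 3.14]{bm}. Thus there is an integer $\nu$ such that $\{F=c\}\cap\ell$ has at most $\nu$ components for every $c$ and every line $\ell$ parallel to a coordinate axis.

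For fixed $\ell$, only countably many of these sets can contain an interval, so the area formula gives
$$\int_{\ell\cap M^\circ}|\partial_\ell F|=\int_{-1}^1\#\big(\{F=c\}\cap\ell\big)\,dc\leq2\nu.$$
By Fubini's theorem, the integral of $|dF|$ over a ball of radius $r$ is therefore $O(r^3)$. Since $|p_j|+|p_k|$ is bounded by a constant times $|\nabla\Pi_i|$, the claim follows.
\end{proof}

Let us call $q\in D-N$ a {\em branch point} if $W_+$ cannot be diagonalized by a continuous orthonormal frame on any neighborhood of $q$. The branch points form a relatively closed subset $\mathcal B_+\cup\mathcal B_-$ of $M-N$, where $\lambda_1=\lambda_2$ on $\mathcal B_+$ and $\lambda_2=\lambda_3$ on $\mathcal B_-$.

Near any $q\in D-N$, one eigenvalue $\lambda_i$ is simple, where $i=1$ or $3$. Thus $x$ is smooth and non-zero near $q$, the eigenform $\omega_i$ can be chosen smoothly, and $\theta$ extends smoothly across $D$. The function $y\geq0$ is Lipschitz, and $D$ is locally given by $y=0$. Fix a smooth non-decreasing function $\eta$ which equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$, and set
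$$\eta_\epsilon=\eta(y/\epsilon).$$
The next lemma is the key step.

\begin{lem}\label{wall}
Let $q\in D-N$, and suppose that the branch points near $q$ form an $\HH$-null set. Suppose that, near $q$,
$$V=G\,dy+H\,\theta+E\,p_i,$$
where $G\geq0$, $H$, and $E$ are smooth functions of $(x,y)$, and that $\dv V$ is bounded below on $M^\circ$. Then
\begin{equation}\label{weak}
\int_{M^\circ}\big(\zeta\dv V+\ip{d\zeta}{V}\big)\,d\mu\leq0
\end{equation}
for every smooth $\zeta\geq0$ supported in a sufficiently small neighborhood of $q$.
\end{lem}

\begin{proof}
On a small open coordinate cube $Q$ about $q$, complete $\omega_i$ to a smooth oriented orthogonal frame $(\omega_i,e_j,e_k)$ of forms of norm $\sqrt2$, and set $b=\frac12\ip{\nabla e_j}{e_k}$. Locally on $Q\cap M^\circ$ we have $\omega_j=\cos\vartheta\,e_j+\sin\vartheta\,e_k$ for some function $\vartheta$, so that
$$\varpi:=a_i-b=d\vartheta.$$
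By Lemma \ref{L1}, $\varpi\in L^1(Q)$. We claim that $d\varpi=0$ on all of $Q$, in the sense of distributions.

First consider a point of $Q$ which is not a branch point. A continuous eigenframe near this point contains a member $\cos\vartheta'\,e_j+\sin\vartheta'\,e_k$ with $\vartheta'$ continuous. On $M^\circ$, the difference $\vartheta'-\vartheta$ takes values in $\frac\pi2\mathbb Z$, so $\vartheta'$ is smooth there and $d\vartheta'=\varpi$. Almost every coordinate line meets the analytic set $D$ in a discrete set, and has $\varpi$ integrable along it. The continuous function $\vartheta'$ is absolutely continuous on every such line. Hence $\varpi$ is the distributional derivative of $\vartheta'$. This shows that $d\varpi=0$ off the branch set.

Now let $\Omega=\phi\,dx^a\wedge dx^b$, where $\phi\in C_c^\infty(Q)$ and $x^a,x^b$ are two of the coordinates. The branch points in the support of $\phi$ project to a compact set of measure zero in the $(x^a,x^b)$-plane. Choose smooth functions $0\leq g_m(x^a,x^b)\leq1$ which vanish near this set and tend to $1$ almost everywhere. Then $d(g_m\Omega)=g_m\,d\Omega$, and so
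$$\int\varpi\wedge d\Omega=\lim_{m\to\infty}\int\varpi\wedge d(g_m\Omega)=0.$$
This proves the claim. By mollification and dominated convergence, it follows that $\int\varpi\wedge d\Omega=0$ for every compactly supported {\em Lipschitz} 2-form $\Omega$ on $Q$.

Since $p_i=\star(a_i\wedge\omega_i)$, we can write
$$\zeta V=\zeta G\,dy+S+\star(\varpi\wedge\Omega),$$
where $S=\zeta(H\theta+EJ_ib)$ and $\Omega=\zeta E\omega_i$ are Lipschitz and compactly supported. Pair each of the three terms with $d\eta_\epsilon$. The first gives
$$\ip{d\eta_\epsilon}{\zeta G\,dy}=\epsilon^{-1}\eta'(y/\epsilon)\,\zeta G\,|dy|^2\geq0.$$
Since $\eta_\epsilon\to1$ almost everywhere as $\epsilon\to0$, the other two give
\begin{align*}
\int\ip{d\eta_\epsilon}{S}\,d\mu&=-\int\eta_\epsilon\dv S\,d\mu\longrightarrow-\int\dv S\,d\mu=0,\\
\int\varpi\wedge\Omega\wedge d\eta_\epsilon&=-\int\eta_\epsilon\,\varpi\wedge d\Omega\longrightarrow-\int\varpi\wedge d\Omega=0.
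\end{align*}
Thus $\liminf\int\zeta\ip{d\eta_\epsilon}{V}\,d\mu\geq0$. On the other hand, $\eta_\epsilon\zeta V$ is smooth and compactly supported in $M^\circ$, so
\begin{equation}\label{stokes}
\int\eta_\epsilon\big(\zeta\dv V+\ip{d\zeta}{V}\big)\,d\mu=-\int\zeta\ip{d\eta_\epsilon}{V}\,d\mu.
\end{equation}
Because $V\in L^1$ and $\dv V$ is bounded below, Fatou's lemma now gives (\ref{weak}).
\end{proof}

We can now show that branching is unavoidable.

\begin{prop}\label{branch}
Let $(M,h)$ be a compact connected oriented Einstein 4-manifold on which $W_+$ somewhere has three distinct eigenvalues. Then
\begin{enumerate}
\item[{\rm (a)}] $\HH(\mathcal B_+\cap U)>0$ for every connected component $U$ of $\{\lambda_2>\lambda_3\}$; and
\item[{\rm (b)}] if $s\geq0$, then $\HH(\mathcal B_-)>0$.
\end{enumerate}
\end{prop}

\begin{proof}
For (a), suppose that $\HH(\mathcal B_+\cap U)=0$, and let $V$ equal $X$ on $U\cap M^\circ$ and $0$ on the rest of $M^\circ$. For (b), suppose that $\HH(\mathcal B_-)=0$, and let $V=Y$. In either case $V$ is smooth on $M^\circ$, and $\dv V$ is bounded below by Lemma \ref{ident}.

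We first check (\ref{weak}) for $\zeta$ supported near any given $q\in M-N$. This is clear if $q\in M^\circ$. At the remaining points, (\ref{dy}) tells us that
\begin{equation}\label{n}
n=\frac2{3x}\Big(dy-2y\,p_i-\frac12y\,\theta\Big).
\end{equation}

Suppose that $\lambda_1=\lambda_2>\lambda_3$ at $q$, so that $i=3$ and $x<0$. In case (b), $V=|x|^{2/3}\theta$ is smooth across $D$, and (\ref{weak}) is clear. In case (a), either $q\notin U$ and $V=0$ near $q$, or else $q\in U$ and
$$V=f\big(\tfrac12\theta-\tfrac12n-p_3\big),\qquad f=\lambda_1^{-1/3}(\lambda_2-\lambda_3)>0.$$
By (\ref{n}), Lemma \ref{wall} then applies, with $G=-f/(3x)>0$.

Suppose instead that $\lambda_1>\lambda_2=\lambda_3$ at $q$, so that $i=1$ and $x>0$. In case (b),
$$V=|\lambda_3|^{2/3}\big(p_1+\tfrac12\theta+\tfrac12n\big),$$
and Lemma \ref{wall} applies with $G=|\lambda_3|^{2/3}/(3x)>0$. In case (a), we have $|V|\leq x^{-1/3}y|\nabla\omega_1|\leq Cy$ near $q$. The right-hand side of (\ref{stokes}) is therefore bounded by a constant times the volume of $\{0<y\leq2\epsilon\}$. This tends to zero, and (\ref{weak}) again follows.

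By a partition of unity, (\ref{weak}) thus holds for all smooth $\zeta\geq0$ with compact support in $M-N$. As in \cite{cd}, we now cut off near $N$, using the fact that this analytic set has dimension at most 2. Indeed, it would otherwise contain an analytic hypersurface $\{u=0\}$, where $du\neq 0$. We could then write $W_+=u^mA$, with $m\geq1$ and $A$ not identically zero on the hypersurface. The Bianchi identity $\delta W_+=0$ would give $A(\nabla u,\cdot,\cdot,\cdot)=0$ there. Since a non-zero self-dual 2-form is non-degenerate, $A$ would vanish on the hypersurface after all.

Given $\delta>0$, we can therefore cover $N$ by finitely many balls, centered on $N$, whose radii $r_a<\delta$ satisfy $\sum r_a^{8/3}<\delta$. Let $\zeta=\prod\zeta_a$, where $0\leq\zeta_a\leq1$ vanishes on the $a$-th ball, equals $1$ outside its double, and satisfies $|d\zeta_a|\leq C/r_a$. We have $|V|\leq C|W_+|^{2/3}\sum|p_i|$ on $M^\circ$, while $|W_+|\leq Cr_a$ on the doubled ball. Hence (\ref{weak}) and Lemma \ref{L1} give
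$$\int_{M^\circ}\zeta\dv V\,d\mu\leq\int_{M^\circ}|d\zeta|\,|V|\,d\mu\leq C\sum r_a^{-1}r_a^{2/3}r_a^3\leq C\delta.$$
As $\delta\to0$, $\zeta\to1$ pointwise off $N$. Fatou's lemma thus shows that
$$\int_{M^\circ}\dv V\,d\mu\leq0.$$
In case (a) this contradicts (\ref{X}), since $U\cap M^\circ$ is open and non-empty. In case (b) it contradicts (\ref{Y}), since $s\geq 0$.
\end{proof}

Our main result now follows easily.

\begin{proof}[Proof of Theorem \ref{A}]
If $W_+$ has at most two distinct eigenvalues at each point, Proposition \ref{degen} gives the result. We may thus assume that Proposition \ref{branch} applies.

Suppose that the eigenvalue belonging to $L$ exceeds $\lambda_3$ somewhere. It then does so on an open set, and hence at some point of $M^\circ-Z$. Let $U$ be the component of $\{\lambda_2>\lambda_3\}$ which contains this point. The $\lambda_3$-eigenspace is a smooth line bundle $L_3$ over $U$, and at each point of $U-Z$ the line $L$ is either equal to $L_3$ or orthogonal to it. Since $U-Z$ is connected, $L\perp L_3$ throughout. But $L$, $L_3$, and $(L\oplus L_3)^\perp$ then diagonalize $W_+$ continuously on $U-Z$. Thus $\mathcal B_+\cap U\subset Z$, contradicting Proposition \ref{branch}(a).

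Hence $L$ everywhere belongs to $\lambda_3$. Near any point outside $Z$ at which $\lambda_1>\lambda_2=\lambda_3$, it is therefore orthogonal to the smooth $\lambda_1$-eigenline, so that $W_+$ can again be continuously diagonalized. Thus $\mathcal B_-\subset Z$, and Proposition \ref{branch}(b) shows that $s<0$.
\end{proof}

\begin{cor}
Let $(M,h,J)$ be a compact connected almost-Hermitian Einstein 4-manifold whose fundamental form is everywhere an eigenvector of $W_+$. If $s>0$, then $J$ is integrable, $(M,J)$ is a del Pezzo surface, and $h$ is K\"ahler-Einstein or a constant multiple of the Page or Chen-LeBrun-Weber metric. If $s=0$, then $W_+\equiv0$.
\end{cor}

\begin{proof}
By Theorem \ref{A}, we need only exclude the case in which $s>0$ and $W_+\equiv0$. Hitchin's theorem \cite[Theorem 13.30]{bes} would then make $M$ either $S^4$ or $\overline{\CP}_2$. Neither admits an orientation-compatible almost-complex structure.
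\end{proof}

The next consequence holds for every sign of $s$.

\begin{cor}
If $W_+$ and $W_-$ can both be continuously diagonalized near each point of a compact connected oriented Einstein 4-manifold, then the metric is either locally symmetric or locally homothetic to the Page metric.
\end{cor}

\begin{proof}
By Proposition \ref{branch}(a), applied to both orientations, each of $W_\pm$ has at most two distinct eigenvalues at every point. By Proposition \ref{degen}, either both are parallel, so that $h$ is locally symmetric, or else a cover of $(M,h)$ is homothetic to the Page or Chen-LeBrun-Weber metric. The latter is excluded by applying Proposition \ref{degen} to $2\CP_2\#\overline{\CP}_2$, which is not del Pezzo, and on which $W_+\not\equiv 0$ because the signature is positive.
\end{proof}

\section{Reversing the Orientation}

In the last section, we saw that an eigenline field forces an Einstein metric to be Hermitian, unless $s<0$ and the field belongs to $\lambda_3$. We now show that this exception really occurs, and that the hypothesis $\HH(Z)=0$ cannot be relaxed to $\HH(Z)<\infty$. In both cases we take a conformally K\"ahler Einstein metric and reverse its orientation.

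The second point is the easier one. The Chen-LeBrun-Weber metric is toric. Off the union $Z$ of its five invariant 2-spheres, it takes the form
$$A_{ab}(x)\,dx^a dx^b+B^{ab}(x)\,d\varphi_a d\varphi_b$$
in action-angle coordinates. Each point of $M-Z$ is fixed by an isometry $\varphi\mapsto2\varphi_0-\varphi$, which acts on both $\wedge^+$ and $\wedge^-$ with eigenvalues $1,-1,-1$. The fixed lines are therefore smooth eigenline fields of $W_\pm$ on $M-Z$; they also play a central role in \cite{bl,ls}. After the orientation is reversed, we have $s>0$, $b_+=2$, and $W_+\not\equiv0$, so neither conclusion of Theorem \ref{A} holds.

For Theorem \ref{B}, we start with a Kodaira fibration \cite{kod,bpv}. This is a compact complex surface $S$ of signature $\tau(S)>0$, with a holomorphic submersion $\pi:S\to\Sigma$ whose base and fibers are connected curves of genus $\geq2$. We will make the base so large that the K\"ahler-Einstein metric is locally almost a product. Fine \cite{fine} used a related adiabatic limit to construct K\"ahler metrics of constant scalar curvature. Here we stay in the canonical class, and enlarge the base by branching.

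All curves will be given their metrics of Gauss curvature $-1$. For each $m$, choose a $\frac1m$-dense subset of $\Sigma$ with an even number of points, and let $f_m:\Sigma_m\to\Sigma$ be a double cover branched exactly over this set. The pull-back $S_m=S\times_\Sigma\Sigma_m$ is again a Kodaira fibration. The first Pontrjagin class of such a surface is the square of the Chern class of its vertical tangent bundle, so
\begin{equation}\label{sig}
\tau(S_m)=2\tau(S)>0.
\end{equation}

\begin{lem}\label{slow}
$\sup|df_m|\to0$ as $m\to\infty$.
\end{lem}

\begin{proof}
Otherwise, there is a $c>0$ such that, for infinitely many $m$, the map $f_m$ lifts to a holomorphic self-map $\phi_m$ of the unit disk with $\phi_m(0)=0$ and $|\phi_m'(0)|\geq c$. A subsequence converges to a map which is biholomorphic near $0$. Along this subsequence, $\phi_m$ therefore eventually maps a neighborhood of $0$ biholomorphically onto a disk about $0$ of fixed radius. For large $m$, that disk contains a point lying over the branch set. This is impossible, since every preimage of a branch point of a double cover is a critical point.
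\end{proof}

\begin{prop}\label{product}
For large $m$, the surface $S_m$ carries a K\"ahler-Einstein metric $h_m$ with $s=-4$. In suitable local coordinates about each point, $h_m$ differs from a product of hyperbolic metrics on the base and fiber by an error which tends to zero in $C^2$, uniformly in the point, as $m\to\infty$.
\end{prop}

\begin{proof}
Cover $S$ by finitely many holomorphic coordinate bidisks $\{|t|<1,|w|<1\}$, each extending to a slightly larger one, such that $t$ is pulled back from a coordinate on $\Sigma$, and such that the bidisks of radius $\frac14$ still cover. The hyperbolic metrics on the fibers have area forms $iv(t,w)\,dw\wedge d\bar w$, where $v$ is smooth and $\partial_w\partial_{\bar w}\log v=v$. Similarly, the unit disk has hyperbolic area form $iv_0\,dz\wedge d\bar z$, where $v_0=2(1-|z|^2)^{-2}$.

Given $p\in S_m$, choose a bidisk in which the image of $p$ has coordinates $(t_0,w_0)$ with $|t_0|,|w_0|<\frac14$. Uniformize $\Sigma_m$ by the unit disk, with $z=0$ lying under $p$. By Lemma \ref{slow}, the function $t(z)=t\circ f_m$ is defined on $|z|<\frac34$ for large $m$, and $t(z)-t_0\to0$ uniformly. By Cauchy's estimates, all its derivatives also tend to zero on $|z|\leq\frac12$. Thus $(z,w)$ defines a local biholomorphism from the bidisk of radius $\frac12$ onto a neighborhood of $p$, and
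\begin{equation}\label{close}
v(t(z),w)-v(t_0,w)\longrightarrow0
\end{equation}
in every $C^k$, uniformly in $p$.

Twice the product of the area forms of the base and the fibers is a global volume form $\Theta_m$ on $S_m$. Minus its Ricci form is the global closed $(1,1)$-form
$$\Omega_m=\ddb\log\big[v_0(z)\,v(t(z),w)\big].$$
By (\ref{close}), $\Omega_m$ differs from the product K\"ahler form
$$iv_0(z)\,dz\wedge d\bar z+iv(t_0,w)\,dw\wedge d\bar w$$
by an error which tends to zero in every $C^k$. Hence $\Omega_m$ is K\"ahler for large $m$, and $F_m=\log(\Omega_m^2/\Theta_m)\to0$ in every $C^k$. In particular, our parametrizations are quasi-coordinates in the sense of \cite{cy}, with bounds independent of $m$. The H\"older norms defined by $\Omega_m$ are therefore uniformly comparable to the Euclidean ones in these parametrizations.

Now consider the equation $(\Omega_m+\ddb u)^2=e^u\Theta_m$, which can be written as
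$$\log\frac{(\Omega_m+\ddb u)^2}{\Omega_m^2}-u=-F_m.$$
The linearization of the left-hand side at $u=0$ is $P_mu=\operatorname{tr}_{\Omega_m}(\ddb u)-u$. The maximum principle gives $\|u\|_{C^0}\leq\|P_mu\|_{C^0}$. By the interior Schauder estimates, $P_m:C^{4,1/2}\to C^{2,1/2}$ thus has an inverse whose norm is bounded independently of $m$. The remainder is quadratic in $\ddb u$, again with uniform bounds. For large $m$, the contraction mapping principle therefore yields a solution $u_m$ with
$$\|u_m\|_{C^{4,1/2}}\leq C\|F_m\|_{C^{2,1/2}}\longrightarrow0,$$
and $u_m$ is smooth by elliptic regularity. The K\"ahler form $\Omega_m+\ddb u_m$ equals minus its own Ricci form, and so defines the required metric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $M$ be $S_m$ with its orientation reversed, and let $h=h_m$. A product of two hyperbolic planes is K\"ahler for both orientations, so for either orientation its $W_+$ has eigenvalues $\frac13,\frac13,-\frac23$. By Proposition \ref{product}, the eigenvalues of $W_+$ on $(M,h)$ are within $\varepsilon$ of these for large $m$, and $\lambda_3$ is simple. Moreover, the $\lambda_3$-eigenline is close to the line spanned by the difference of the area forms of the vertical plane and its orthogonal complement. This difference is globally defined, so the eigenline is trivial. A smooth section of norm $\sqrt2$ then defines the desired almost-complex structure.

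If a finite cover of $(M,h)$ were Hermitian for an orientation-compatible complex structure, it would be K\"ahler by Lemma \ref{herm}, since $s<0$. It would then be K\"ahler for both orientations, so that $|W_+|^2=|W_-|^2=s^2/24$. The signature formula would give $\tau(S_m)=0$, contradicting (\ref{sig}).
\end{proof}

These examples also show that Proposition \ref{branch}(b) fails for $s<0$. They are of course K\"ahler for the opposite orientation. We have not classified the metrics which fall under Theorem \ref{A}(ii), and we do not know whether any of them has holonomy $SO(4)$.

\begin{thebibliography}{99}
\bibitem{arm} J. Armstrong, {\em An Ansatz for Almost-K\"ahler, Einstein 4-Manifolds}, {\bf J. Reine Angew.\ Math.\ 542} (2002) 53--84.
\bibitem{bpv} W. Barth, C. Peters, and A. Van de Ven, {\bf Compact Complex Surfaces}, Springer-Verlag, 1984.
\bibitem{bes} A. Besse, {\bf Einstein Manifolds}, Springer-Verlag, 1987.
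\bibitem{bm} E. Bierstone and P. Milman, {\em Semianalytic and Subanalytic Sets}, {\bf Publ.\ Math.\ IH\'ES 67} (1988) 5--42.
\bibitem{bl} K. Broder and R. Lafuente, {\em $T^2$-Invariant Einstein Metrics on Closed 4-Manifolds}, arXiv:2610.18219.
\bibitem{cd} G. Catino and D. Dameno, {\em Conformal K\"ahler Rigidity of Einstein Four-Manifolds}, arXiv:2607.21538.
\bibitem{clw} X.X. Chen, C. LeBrun, and B. Weber, {\em On Conformally K\"ahler, Einstein Manifolds}, {\bf J. Amer.\ Math.\ Soc.\ 21} (2008) 1137--1168.
\bibitem{cy} S.Y. Cheng and S.T. Yau, {\em On the Existence of a Complete K\"ahler Metric on Non-Compact Complex Manifolds and the Regularity of Fefferman's Equation}, {\bf Comm.\ Pure Appl.\ Math.\ 33} (1980) 507--544.
\bibitem{der} A. Derdzi\'nski, {\em Self-Dual K\"ahler Manifolds and Einstein Manifolds of Dimension Four}, {\bf Comp.\ Math.\ 49} (1983) 405--433.
\bibitem{dk} D. DeTurck and J. Kazdan, {\em Some Regularity Theorems in Riemannian Geometry}, {\bf Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ 14} (1981) 249--260.
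\bibitem{fine} J. Fine, {\em Constant Scalar Curvature K\"ahler Metrics on Fibred Complex Surfaces}, {\bf J. Diff.\ Geom.\ 68} (2004) 397--432.
\bibitem{hw} W. Hurewicz and H. Wallman, {\bf Dimension Theory}, Princeton, 1941.
\bibitem{kod} K. Kodaira, {\em A Certain Type of Irregular Algebraic Surfaces}, {\bf J. Analyse Math.\ 19} (1967) 207--215.
\bibitem{leb} C. LeBrun, {\em Einstein Metrics on Complex Surfaces}, arXiv:dg-ga/9506012.
\bibitem{leb12} C. LeBrun, {\em On Einstein, Hermitian 4-Manifolds}, {\bf J. Diff.\ Geom.\ 90} (2012) 277--302.
\bibitem{leb21} C. LeBrun, {\em Einstein Manifolds, Self-Dual Weyl Curvature, and Conformally K\"ahler Geometry}, {\bf Math.\ Res.\ Lett.\ 28} (2021) 127--144.
\bibitem{ls} M. Li and S. Sun, {\em Compact Toric Einstein Four-Manifolds}, arXiv:2610.10425.
\bibitem{page} D. Page, {\em A Compact Rotating Gravitational Instanton}, {\bf Phys.\ Lett.\ 79B} (1978) 235--238.
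\bibitem{wu} P. Wu, {\em Einstein Four-Manifolds with Self-Dual Weyl Curvature of Nonnegative Determinant}, {\bf Int.\ Math.\ Res.\ Not.} (2021) 1043--1054.
\end{thebibliography}

\end{document}
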